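\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\begin{document}

\title{Application of $p$-adic Fourier analysis to the stability of
replica symmetry breaking at all temperatures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The $p$-adic Fourier transform diagonalizes the Parisi replica matrix. It
reduces the Hessian of the replica free energy only to block form, and for
Ising spins the spectrum of the longitudinal--anomalous blocks has been known
only near the critical temperature and, in part, near zero temperature. We
show that in the replica limit each block is a diagonal of replicon eigenvalues
plus a Gram operator. Hence, for any number of steps of symmetry breaking, the
spectrum is real and its lowest point is a replicon eigenvalue. For the Parisi
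solution of every Ising mixed $p$-spin model, at every positive temperature and
every field, the whole spectrum is nonnegative. We also find the exact
asymptotics of the soft longitudinal eigenvalues.
\end{abstract}

\section{Introduction}

Avetisov, Bikulov and Kozyrev \cite{ABK} showed that the Parisi matrix
\cite{Parisi} is a $p$-adic convolution and obtained its spectrum by the
Fourier transform; see also \cite{PS}, and \cite{KK} for general trees. The
stability of the broken phase depends on a larger operator, the Hessian of the
free energy at this matrix. The Hessian was brought to block form in
\cite{TDK}, and by Fourier analysis in \cite{DCT}, \cite{CD}. The blocks of
size one are called replicon eigenvalues. The remaining blocks, called
longitudinal and anomalous, cannot be reduced further by symmetry.

The replicon sector is understood at all temperatures \cite{Goltsev},
\cite{KD}, \cite{Chen}, \cite{JT}. In the longitudinal sector, positivity is
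closely tied to the convexity theorem of Auffinger and Chen \cite{AC2}; see
\cite[Lemma 2.6]{AL} for finitely many steps. The anomalous fluctuations leave
the class of Parisi matrices, so these results do not cover them. For the
Sherrington--Kirkpatrick (SK) model, De Dominicis and Kondor \cite{DK} showed
stability in all sectors near the critical temperature, after the longitudinal
analysis of \cite{TAK}. Crisanti and De Dominicis \cite{CrD} treated a part of
the spectrum as $T\to0$. For random manifolds, Carlucci, De Dominicis and
Temesv\'ari \cite{CDT} bounded all blocks by the replicon. Their argument uses
a kernel that depends only on the larger of its two indices, which is not the
case for Ising spins. To our knowledge, stability in all sectors at a general
temperature has remained open for Ising spins.

This paper proves three statements.

1)\qquad For every Parisi matrix, the kernel of each longitudinal or anomalous
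block is a Gram matrix (Theorem 1). In the limit $n\to0$ all eigenvalues of the
Hessian are therefore real, and the smallest one is a replicon eigenvalue
(Theorem 2).

2)\qquad At the Parisi solution, with finitely or infinitely many steps, the
spectrum is nonnegative in all sectors. This holds for every mixed Ising model,
positive temperature and field (Theorem 3).

3)\qquad For continuous symmetry breaking the longitudinal eigenvalues
$\omega_j$ satisfy $j^2\omega_j\to c$, with an explicit constant $c$
(Theorem 4).

The limit $n\to0$ is the usual continuation in the block sizes, recalled in
Section 3. Our theorems concern the operators so defined. They make no claim
about the validity of the replica trick itself.

We first fix the notation for Parisi matrices. Take integers
$n=m_0>m_1>\dots>m_{R+1}=1$, each dividing the preceding one. Label the
replicas by the group $G=n^{-1}\mathbb Z/\mathbb Z$ and put
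$G_j=m_j^{-1}\mathbb Z/\mathbb Z$. The cosets of $G_j$ will be called
$j$-disks. Let $a\wedge b$ be the largest $j$ with $a-b\in G_j$. A Parisi
matrix has the entries
$$
Q_{ab}=q_{a\wedge b}\quad(a\ne b),\qquad 0\le q_0\le\dots\le q_R\le1 .
$$
The case of \cite{ABK} is $m_j=p^{N-j}$ with $N=R+1$, where
$|a-b|_p=p^{N-a\wedge b}$ for $a\neq b$.

We need only the following facts about the Fourier transform. The level of a
character $\chi$ of $G$ is the least $k$ such that $\chi=1$ on $G_k$. In the
$p$-adic case a nontrivial character $e^{2\pi iya}$ has level $k$ when
$|y|_p=p^{k-N}$. For the operators $(J_jf)(a)=\sum_{c\in a+G_j}f(c)$ we have
\begin{equation}\label{J}
J_j\chi=m_j\chi\quad(j\ge k),\qquad J_j\chi=0\quad(j<k).
\end{equation}
A Parisi matrix is a linear combination of the $J_j$, so (\ref{J}) is the
diagonalization of \cite{ABK}.

Finally, a mixed Ising spin glass is specified by a field $h\ge0$ and a nonzero
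covariance $\xi(q)=\sum_{\ell\ge2}\beta_\ell^2q^\ell$ with radius of
convergence larger than 1. The temperature is included in $\xi$ and $h$. The SK
model has $\xi(q)=\beta^2q^2/2$. The replica free energy is
$$
\sum_{\{a,b\}}\bigl(Q_{ab}\xi'(Q_{ab})-\xi(Q_{ab})\bigr)
-\log\sum_{\sigma\in\{\pm1\}^G}
\exp\Bigl(\sum_{\{a,b\}}\xi'(Q_{ab})\sigma_a\sigma_b+h\sum_a\sigma_a\Bigr),
$$
where $\{a,b\}$ runs over unordered pairs of distinct replicas. Write
$\langle\cdot\rangle$ for the average with the weight under the logarithm. At a
solution of $Q_{ab}=\langle\sigma_a\sigma_b\rangle$ the second derivative is
$\Xi^{1/2}H\Xi^{1/2}$, where $\Xi$ is multiplication by $\xi''(Q_{ab})$ and
\begin{equation}\label{H}
H=1-\Xi^{1/2}C\,\Xi^{1/2},\qquad
C_{ab,cd}=\langle\sigma_a\sigma_b\sigma_c\sigma_d\rangle
-\langle\sigma_a\sigma_b\rangle\langle\sigma_c\sigma_d\rangle .
\end{equation}
We call $H$ the Hessian, and define it by (\ref{H}) for every Parisi matrix.
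For the SK model it is the matrix $1-\beta^2C$ of de Almeida and Thouless
\cite{AT}.

\section{The replica Hessian}

We begin with the standard description of $\langle\cdot\rangle$ by a branching
Markov chain. Let $z_0,\dots,z_R$ be centered Gaussian variables with variances
$\xi'(q_j)-\xi'(q_{j-1})$, where $q_{-1}=0$. Parisi's recursion is
$$
u_R(x)=\log\cosh x,\qquad
u_{j-1}(x)=\frac1{m_j}\log\E\,e^{m_ju_j(x+z_j)} .
$$
Start a chain at $X_{-1}=h$. Given $X_{j-1}=x$, the increment $X_j-X_{j-1}$ has
density
\begin{equation}\label{chain}
z\mapsto\exp\bigl(m_j(u_j(x+z)-u_{j-1}(x))\bigr)
\end{equation}
with respect to the law of $z_j$. At step $R+1$ draw a spin $\sigma=\pm1$ with
mean $\tanh X_R$.

Now run this chain along the tree of disks. Each $j$-disk carries a copy of
step $j$, and different subdisks evolve independently given their parent. The
product of the densities (\ref{chain}) and of the spin probabilities telescopes
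to a constant times $\prod_ae^{\sigma_aX_R(a)}$. Integrating out the Gaussian
variables shows that the spins at the leaves have the law
$\langle\cdot\rangle$.

For a single chain, let $\E_j$ be the expectation given the steps up to $j$.
Put $\E_{-1}=\E$ and $\Delta_j=\E_j-\E_{j-1}$. Define
\begin{equation}\label{MDY}
M_r=\E_r\sigma,\qquad
D_r=\sum_{j=r+1}^{R+1}m_j\,\E_r(\Delta_j\sigma)^2,\qquad
Y_r=(\sigma-M_r)^2 .
\end{equation}
Thus $M_r$ is the local magnetization and $D_r$ the local susceptibility. For
$0\le r,s\le R$, $r\le i,l\le R$ and $0\le k\le R+1$ set
\begin{align}
\lambda(r;i,l)&=1-\xi''(q_r)\,\E\bigl[\E_rD_i\;\E_rD_l\bigr],\label{lam}\\
K_k(r,s)&=\sum_{j=k}^{R+1}m_j\,\E\bigl[\Delta_jY_r\,\Delta_jY_s\bigr],
\label{K}\\
W_k(s)&=\begin{cases}
m_{s+1}-m_s,& s<k-1,\\
2m_{s+1}-m_s,& s=k-1,\\
2(m_{s+1}-m_s),& s>k-1.
\end{cases}\label{W}
\end{align}

The Hessian acts on functions $\phi_{ab}$ of unordered pairs. For a character
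$\chi$ let ${\cal E}_\chi$ be the span of the functions
$$
e_{r,\chi}(a,b)={\bf 1}_{\{a\wedge b=r\}}\bigl(\chi(a)+\chi(b)\bigr),
\qquad r=0,\dots,R .
$$
This space is called longitudinal if $\chi=1$ and anomalous otherwise. The
replicon space ${\cal R}$ consists of the $\phi$ for which all the partial row
sums $(T_s\phi)(c)=\sum_{d:\,c\wedge d=s}\phi_{cd}$ vanish. We write $r\vee s$
for the maximum of two numbers.

\medskip
{\bf Theorem 1.}
{\qquad\sl Let all the ratios $m_j/m_{j+1}$ be at least 4. The spaces
${\cal R}$ and ${\cal E}_\chi$ form an orthogonal decomposition invariant under
$H$. The eigenvalues of $H$ on ${\cal R}$ are the numbers $\lambda(r;i,l)$. If
$\chi$ has level $k$, then $He_{s,\chi}=\sum_rH_k(r,s)e_{r,\chi}$, where
\begin{equation}\label{Hk}
H_k(r,s)=\lambda\bigl(r;r,r\vee(k-1)\bigr)\delta_{rs}
+\frac14\sqrt{\xi''(q_r)\xi''(q_s)}\;K_k(r,s)\,W_k(s).
\end{equation}}

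The decomposition and the weights (\ref{W}) are those of \cite{TDK},
\cite{DCT}. The new point is the Gram form (\ref{K}) of the kernel. We derive
the whole statement.

\medskip
{\it Proof}

{\bf 1.}\qquad We compute the entries of $C$. Put $Z_r=M_r\sigma$ and
$L_j(r,s)=\E[\Delta_jZ_r\,\Delta_jZ_s]$. Let $a\wedge b=r$ and $c\wedge d=s$.
Call a disk common if it meets both $\{a,b\}$ and $\{c,d\}$, and let $n_j$ be
the number of common $j$-disks. Put
$\gamma_t=\sum_{r<j\le t}\E_r(\Delta_j\sigma)^2$, so that $\gamma_t=0$ for
$t\le r$. We claim that $C=L+P$, where
\begin{equation}\label{LP}
\begin{aligned}
L_{ab,cd}&=\sum_{j=0}^{R+1}n_jL_j(r,s),\\
P_{ab,cd}&=\delta_{rs}\,\E\bigl[\gamma_{a\wedge c}\gamma_{b\wedge d}
+\gamma_{a\wedge d}\gamma_{b\wedge c}\bigr].
\end{aligned}
\end{equation}

Suppose first that all $n_j\le1$. Then $P_{ab,cd}=0$, and the common disks form
a nested sequence with levels $0,\dots,t$. Given the variables on these disks,
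$\sigma_a\sigma_b$ and $\sigma_c\sigma_d$ are independent. The conditional mean
of $\sigma_a\sigma_b$ is $\E_tM_r^2$ if $t\le r$ and $M_rM_t$ if $t>r$. In both
cases it equals $\E_tZ_r$. By orthogonality of martingale increments,
$$
C_{ab,cd}=\Cov(\E_tZ_r,\E_tZ_s)=\sum_{j\le t}L_j(r,s).
$$

Suppose next that some $n_j=2$. After exchanging $c$ and $d$ if necessary,
$t=a\wedge c>r$ and $t'=b\wedge d>r$. Ultrametricity gives $s=r$. Given the
steps up to $r$, the products $\sigma_a\sigma_c$ and $\sigma_b\sigma_d$ are
independent, with means $M_r^2+\gamma_t$ and $M_r^2+\gamma_{t'}$. Hence
$$
C_{ab,cd}=\Var(M_r^2)+\E[M_r^2\gamma_t]+\E[M_r^2\gamma_{t'}]
+\E[\gamma_t\gamma_{t'}] .
$$
The first three terms are the sums of $L_j(r,r)$ over $j\le r$, over
$r<j\le t$ and over $r<j\le t'$. Together they give $L_{ab,cd}$. The last term
is $P_{ab,cd}$. This proves the claim.

{\bf 2.}\qquad We diagonalize $P$. Let $B,B'$ be distinct $(r+1)$-disks in one
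$r$-disk. The operator $P$ preserves the functions supported on pairs from
$B\times B'$, and acts on them as $\E[\Gamma\otimes\Gamma]$, where
$$
\Gamma=\sum_{j>r}\E_r(\Delta_j\sigma)^2\,J_j .
$$
By (\ref{J}), the restriction of a character of level $k$ to an $(r+1)$-disk is
an eigenvector of $\Gamma$ with the eigenvalue $\E_rD_{r\vee(k-1)}$. These
eigenvectors are not random. So the eigenvalues of $1-\Xi P$ are the numbers
(\ref{lam}), and
\begin{equation}\label{Pe}
(1-\Xi P)\,e_{r,\chi}=\lambda\bigl(r;r,r\vee(k-1)\bigr)e_{r,\chi}.
\end{equation}

{\bf 3.}\qquad We transform $L$. Let $\theta_r(j)=1$ for $j\le r$ and
$\theta_r(j)=2$ for $j>r$. The sum of $\phi_{cd}$ over the pairs with
$c\wedge d=s$ that meet a given $j$-disk $B$ is
$\frac12\theta_s(j)\sum_{c\in B}(T_s\phi)(c)$. A pair with $a\wedge b=r$ meets
$\theta_r(j)$ such disks. Therefore
\begin{equation}\label{Lphi}
(L\phi)_{ab}=\frac14\sum_{s,j}\theta_r(j)\theta_s(j)L_j(r,s)
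\bigl((J_jT_s\phi)(a)+(J_jT_s\phi)(b)\bigr).
\end{equation}
The increment $\Delta_j(M_r^2)$ equals $\Delta_jZ_r$ for $j\le r$ and vanishes
for $j>r$. Since $\sigma^2=1$, this gives the key identity
$$
\theta_r(j)\,\Delta_jZ_r=\Delta_j\bigl(2M_r\sigma-M_r^2\bigr)=-\Delta_jY_r .
$$
Thus $\theta_r(j)\theta_s(j)L_j(r,s)=\E[\Delta_jY_r\,\Delta_jY_s]$. Also
$T_{s'}e_{s,\chi}=0$ for $s'\ne s$, and
$$
T_se_{s,\chi}=(m_s-m_{s+1})\chi+(J_s-J_{s+1})\chi=-W_k(s)\chi .
$$
Substituting in (\ref{Lphi}) and using (\ref{J}), we get
$$
Le_{s,\chi}=-\frac14\sum_rK_k(r,s)W_k(s)\,e_{r,\chi}.
$$
Together with (\ref{Pe}) this is (\ref{Hk}).

{\bf 4.}\qquad The scalar product of $e_{s,\chi}$ with $\phi$ is
$\sum_a\overline{\chi(a)}(T_s\phi)(a)$. So the $e_{s,\chi}$ are orthogonal,
have squared norms $-nW_k(s)>0$, and span the orthogonal complement of
${\cal R}$. The symmetric operator $H$ therefore preserves ${\cal R}$. By
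(\ref{Lphi}) it equals $1-\Xi P$ there.

It remains to see that each $\lambda(r;i,l)$ occurs on ${\cal R}$. Take four
$(r+1)$-disks in one $r$-disk. On the first two choose a nonzero function $f$
with zero sum and $\Gamma f=(\E_rD_i)f$. On the other two choose $f'$ in the
same way for $l$. Then $f(a)f'(b)+f'(a)f(b)$ lies in ${\cal R}$ and is the
required eigenvector. \hfill$\square$

\section{The replica limit}

The expressions (\ref{lam})--(\ref{Hk}) are combinations of spin correlations
of the branching chain, with coefficients polynomial in the $m_j$. The proof of
Theorem 1 did not use the form (\ref{chain}) of the transition probabilities.
These expressions therefore agree, as polynomials, with the general block
formulas of \cite{TDK}; compare \cite[(39), (48)--(50)]{CDT}. The replica limit
consists in evaluating the polynomials and the chain (\ref{chain}) at real
values
\begin{equation}\label{real}
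0=m_0<m_1<\dots<m_R<m_{R+1}=1 .
\end{equation}
The density (\ref{chain}) for $j=0$ is then 1. As in \cite{DK}, \cite{CrD}, the
spectrum of the Hessian at $n=0$ means the numbers $\lambda(r;i,l)$ together
with the spectra of the matrices $H_k$. It is not automatically real; see
\cite{YC} for a two-sublattice model with complex eigenvalues.

\medskip
{\bf Theorem 2.}
{\qquad\sl Assume (\ref{real}), and let $\xi$, $h$ and $q_0\le\dots\le q_R$ be
arbitrary. Every $H_k$ is diagonalizable with real eigenvalues. Its $j$-th
smallest eigenvalue is at least the $j$-th smallest of the numbers
$\lambda(r;r,r\vee(k-1))$, $0\le r\le R$. The lowest eigenvalue of the whole
Hessian is
$$
\min_r\lambda(r;r,r)=\min_r\bigl(1-\xi''(q_r)\,\E D_r^2\bigr).
$$}

{\it Proof}

Under (\ref{real}) all the weights $W_k(s)$ are positive, and the matrix
(\ref{K}) is positive semidefinite because $m_j\ge0$. Regard $W_k$ as a
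diagonal matrix. By (\ref{Hk}), $W_k^{1/2}H_kW_k^{-1/2}$ is the diagonal matrix
of the numbers $\lambda(r;r,r\vee(k-1))$ plus a symmetric positive semidefinite
matrix. The first two assertions follow from the spectral theorem and the
minimax principle. By (\ref{MDY}), $0\le\E_rD_i\le D_r$ for $i\ge r$. Hence
$\lambda(r;i,l)\ge\lambda(r;r,r)$, which gives the last assertion.
\hfill$\square$

\medskip
We now pass to infinitely many steps. Let $\mu$ be a probability measure on
$[0,1]$ with support $S$, and put $m(t)=\mu([0,t])$. The recursion becomes the
Parisi equation
$$
\partial_tu+\tfrac12\xi''(t)\bigl(u_{xx}+m(t)u_x^2\bigr)=0,\qquad
u(1,x)=\log\cosh x .
$$
The chain becomes the diffusion
$$
dX_t=\xi''(t)m(t)u_x(t,X_t)\,dt+\sqrt{\xi''(t)}\,dw_t,\qquad X_0=h,
$$
followed by a spin $\sigma$ with conditional mean $\tanh X_1$. Here $w$ is a
Brownian motion with filtration ${\cal F}_t$. From now on the indices $r,s,t$
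are points of $[0,1]$, and $\E_t=\E[\,\cdot\,|{\cal F}_t]$. Put
$$
M_t=u_x(t,X_t),\qquad D_t=u_{xx}(t,X_t),\qquad Y_t=(\sigma-M_t)^2 .
$$

We use the following known facts \cite{AC1}, \cite{AC2}, \cite{JT0}. The
$x$-derivatives of $u$ of positive order are bounded and continuous, and they
converge uniformly when $\mu$ converges weakly. Also $D_t>0$, and
\begin{equation}\label{ito}
dM_t=g_t\,dw_t,\qquad dD_t=-m(t)g_t^2\,dt+\eta_t\,dw_t,\qquad D_1=1-M_1^2,
\end{equation}
where $g_t=\sqrt{\xi''(t)}\,D_t$ and $\eta_t=\sqrt{\xi''(t)}\,u_{xxx}(t,X_t)$
are bounded.

The replicon eigenvalues are now
$$
\lambda(r;s,t)=1-\xi''(r)\,\E[\E_rD_s\;\E_rD_t],\qquad r,s,t\in S,\quad
r\le s,t .
$$
The other blocks are labelled by $\kappa\in S$. On square integrable random
variables define the positive semidefinite form
\begin{equation}\label{form}
[\Theta,\Theta']_\kappa=\int\E\,
\Cov\bigl(\Theta,\Theta'\,\big|\,{\cal F}_{t\vee\kappa}\bigr)\,\mu(dt).
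\end{equation}
Let $W_\kappa$ be the sum of $\mu$ and its image under $s\mapsto s\vee\kappa$.
Put $\lambda_\kappa(r)=\lambda(r;r,r\vee\kappa)$. On $L^2(W_\kappa)$ define
\begin{equation}\label{Hkappa}
(H_\kappa f)(r)=\lambda_\kappa(r)f(r)
+\frac14\int\sqrt{\xi''(r)\xi''(s)}\;[Y_r,Y_s]_\kappa\,f(s)\,W_\kappa(ds).
\end{equation}
The longitudinal block is the one with $\kappa=\min S$. Two properties identify
(\ref{Hkappa}) as the limit $R\to\infty$ of (\ref{Hk}).

{\bf 1.}\qquad Let $\mu=\sum_r(m_{r+1}-m_r)\delta_{q_r}$ with distinct $q_r$.
By the Cole--Hopf and Girsanov transformations, $(X_{q_j})$ is the chain
(\ref{chain}). By (\ref{ito}), $M_{q_r}$ and $D_{q_r}$ are the variables
(\ref{MDY}). Take $\kappa=q_{k-1}$. Then $W_\kappa$ has the masses (\ref{W}).
Expanding (\ref{form}) in martingale increments gives (\ref{K}), because
$\sum_{i<j}(m_{i+1}-m_i)=m_j$. So $H_\kappa=H_k$ for $k\ge1$. The matrices with
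$k=0$ and $k=1$ coincide, since $m_0=0$.

{\bf 2.}\qquad Let $\mu$ converge weakly and let $\kappa$ converge. Use the
same Brownian motion for all measures, and draw $\sigma$ from the same uniform
variable. By Gronwall's inequality $X$, $M$ and $D$ converge uniformly, and
hence $Y_r$ converges in $L^2$ uniformly in $r$. The integrand
$\E\Cov(Y_r,Y_s|{\cal F}_{t\vee\kappa})$ is jointly continuous in its four
parameters. It follows that $\lambda$ and the kernel in (\ref{Hkappa}) converge
uniformly, while $W_\kappa$ converges weakly.

\section{The spectrum of the Parisi solution}

Let $\mu$ now be the Parisi measure, that is, the unique minimizer \cite{AC2}
of
$$
u(0,h)-\frac12\int_0^1t\,\xi''(t)\,m(t)\,dt .
$$
It satisfies the self-consistency and replicon conditions
(\cite[Proposition 1]{Chen}, \cite[Proposition 1.1]{JT})
\begin{equation}\label{opt}
\E M_r^2=r,\qquad \xi''(r)\,\E D_r^2\le1\qquad(r\in S).
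\end{equation}
Let $S'$ be the set of accumulation points of $S$. By (\ref{ito}) the function
$\E M_r^2$ has the continuous derivative $\xi''(r)\E D_r^2$. So (\ref{opt})
implies the familiar marginality relation
\begin{equation}\label{marg}
\lambda(r;r,r)=0\qquad(r\in S').
\end{equation}

{\bf Theorem 3.}
{\qquad\sl For every $\xi$ and $h$, the Hessian at the Parisi measure has
nonnegative spectrum. More precisely, $\lambda(r;s,t)\ge0$, and for every
$\kappa\in S$ the operator $H_\kappa$ is bounded and self-adjoint, with
$$
H_\kappa\ge\lambda_\kappa\ge0 .
$$
Its essential spectrum is $\lambda_\kappa(S')$. If $\mu(\{0\})=0$, then zero is
not an eigenvalue of $H_\kappa$.}

\medskip
{\it Proof}

By (\ref{ito}), $D$ is a positive supermartingale. Hence
$\lambda(r;s,t)\ge\lambda(r;r,r)$, which is nonnegative by (\ref{opt}).

The kernel in (\ref{Hkappa}) is real, symmetric and continuous. So $H_\kappa$
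is a compact self-adjoint perturbation of multiplication by the continuous
function $\lambda_\kappa$. The support of $W_\kappa$ is $S$, and Weyl's theorem
gives the essential spectrum $\lambda_\kappa(S')$.

For real $f$, let $\nu$ be the signed measure $\sqrt{\xi''}\,f\,W_\kappa$ and
put $\Theta=\int Y_r\,\nu(dr)$. Then
\begin{equation}\label{sos}
(f,H_\kappa f)=\int\lambda_\kappa f^2\,dW_\kappa
+\frac14\int\E\,\Var\bigl(\Theta\,\big|\,{\cal F}_{t\vee\kappa}\bigr)\,\mu(dt).
\end{equation}
This proves $H_\kappa\ge\lambda_\kappa$.

The last term in (\ref{sos}) is at least
$$
\frac14\,\E\Var(\Theta\,|\,{\cal F}_1)
=\E\Bigl[(1-M_1^2)\Bigl(\int M_r\,\nu(dr)\Bigr)^2\Bigr].
$$
If $H_\kappa f=0$, then $\int M_r\,\nu(dr)=0$ almost surely, since $|M_1|<1$.
With $F(t)=\nu((t,1])$, integration by parts gives
\begin{equation}\label{parts}
\int M_r\,\nu(dr)=M_0\,\nu([0,1])+\int_0^1F(t)g_t\,dw_t .
\end{equation}
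Since $g_t>0$ for $t>0$, we get $F=0$ almost everywhere. Thus $\nu$ vanishes on
$(0,1]$, and so does $f$. If $\mu(\{0\})=0$, then $W_\kappa(\{0\})=0$, and
therefore $f=0$. \hfill$\square$

\medskip
Suppose now that $S$ has no isolated points, and put $q_-=\min S$. By
(\ref{marg}) the diagonal part of the longitudinal block $H_{q_-}$ vanishes.
This block is then compact and nonnegative, and by the last argument its kernel
has dimension at most one. Let $\omega_1\ge\omega_2\ge\dots$ be its positive
eigenvalues.

To find their asymptotics we use Krein's formula for a string
\cite{Krein}, \cite{KaK}. Let $\tau$ be a finite measure on $[0,\ell]$, and let
$\tau'$ be the density of its absolutely continuous part. The eigenvalues
$b_1\ge b_2\ge\dots$ of the kernel $\min(x,y)$ on $L^2(\tau)$ satisfy
\begin{equation}\label{krein}
\lim_{j\to\infty}j^2b_j=\frac1{\pi^2}
\Bigl(\int_0^\ell\sqrt{\tau'(x)}\,dx\Bigr)^2 .
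\end{equation}

{\bf Theorem 4.}
{\qquad\sl If the support of the Parisi measure has no isolated points, then
\begin{equation}\label{weyl}
\lim_{j\to\infty}j^2\omega_j=\frac2{\pi^2}
\Bigl(\int_0^1\xi''(q)\sqrt{\mu'(q)\,\E D_q^3}\;dq\Bigr)^2 ,
\end{equation}
where $\mu'$ is the density of the absolutely continuous part of $\mu$.}

\medskip
{\it Proof}

Here $\kappa=q_-$ and $W_\kappa=2\mu$. Keep $\nu$, $\Theta$ and $F$ from the
preceding proof, and omit the index of the form (\ref{form}). If a random
variable $\Psi$ has the representation $\E_t\Psi=\E\Psi+\int_0^t\psi_v\,dw_v$,
then
\begin{equation}\label{form2}
[\Psi,\Psi]=\E\Var(\Psi\,|\,{\cal F}_1)+\E\int_0^1m(t)\psi_t^2\,dt
\le\E\Psi^2 .
\end{equation}

Restrict $f$ to the hyperplane $\nu([0,1])=0$. Then $F=0$ on $[0,q_-)$, and we
regard $F$ as an element of ${\cal L}=L^2([q_-,1],dt)$. Put
$I_t=\int_0^tFg\,dw$. We have $Y_r=1-2\sigma M_r+M_r^2$ and
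$d(M^2)=2Mg\,dw+g^2dt$. Integrating by parts as in (\ref{parts}), we obtain
$$
-\tfrac12\Theta=\sigma I_1-\int_0^1FMg\,dw-\frac12\int_0^1Fg^2\,dt .
$$
It\^o's formula for $M_tI_t$ turns this into $-\frac12\Theta=UF+VF$, where
$$
UF=(\sigma-M_1)I_1+\int_0^1Ig\,dw,\qquad VF=\frac12\int_0^1Fg^2\,dt .
$$
Thus $(f,H_{q_-}f)=[UF+VF,\,UF+VF]$. As maps from ${\cal L}$ to square
integrable random variables, $U$ is bounded and $V$ is Hilbert--Schmidt,
because $g$ is bounded. By (\ref{form2}), the terms containing $V$ define a
compact quadratic form on ${\cal L}$.

For the remaining term we use (\ref{form2}) and then It\^o's formula for
$D_tI_t^2$ with (\ref{ito}):
\begin{align*}
[UF,UF]&=\E\bigl[D_1I_1^2\bigr]+\E\int_0^1m\,g^2I^2\,dt\\
&=\int_{q_-}^1a(t)F(t)^2\,dt+2\int_{q_-}^1F(t)\,\E[I_tg_t\eta_t]\,dt ,
\end{align*}
where $a(t)=\E[D_tg_t^2]=\xi''(t)\E D_t^3$. The linear functionals
$F\mapsto\E[I_tg_t\eta_t]$ are bounded on ${\cal L}$ uniformly in $t$. They
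therefore define a Hilbert--Schmidt operator, and the last term is compact too.
We have shown that on the hyperplane
\begin{equation}\label{split}
(f,H_{q_-}f)=b(f)+(F,{\cal K}F)_{\cal L},\qquad
b(f)=\int_{q_-}^1aF^2\,dt ,
\end{equation}
with a compact self-adjoint operator ${\cal K}$.

By (\ref{marg}), $\xi''(q_-)>0$. So $a$ is continuous and strictly positive on
$[q_-,1]$. Let $0<\varepsilon<1$. By compactness, the second term in
(\ref{split}) is at most $\varepsilon b(f)$ in absolute value for all $f$ in a
subspace of some finite codimension $d$. Let $b_j$ be the eigenvalues of the
form $b$ on $L^2(2\mu)$. The minimax principle gives
$$
\omega_{j+d}\le(1+\varepsilon)b_j,\qquad(1-\varepsilon)b_{j+d}\le\omega_j .
$$
It suffices therefore to find the limit of $j^2b_j$.

Put $A(r)=\int_{q_-}^ra\,dt$. Then
$$
b(f)=\iint\min\bigl(A(r),A(s)\bigr)\,\nu(dr)\,\nu(ds).
$$
The map $f\mapsto\tilde f=f/\sqrt{\xi''}$ is unitary from $L^2(2\mu)$ to
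$L^2(2\xi''\mu)$, and $\nu=\tilde f\cdot2\xi''\mu$. So the $b_j$ are the
eigenvalues in (\ref{krein}) for the image $\tau$ of $2\xi''\mu$ under the
diffeomorphism $A$. For this measure
$$
\int\sqrt{\tau'}\,dx=\int\sqrt{2\,a\,\xi''\mu'}\,dq ,
$$
and (\ref{weyl}) follows. \hfill$\square$

\medskip
For the SK model, the recent preprints \cite{L1}, \cite{L2} show that
throughout the phase of broken symmetry $S$ is an interval $[q_-,q_+]$, that
$\mu$ has a density in its interior, and that there is no atom at zero. With
this input, Theorems 3 and 4 give the following picture in the whole phase. The
longitudinal block has strictly positive eigenvalues $\omega_j\sim cj^{-2}$
with $c>0$. For $\kappa>q_-$, (\ref{ito}) and (\ref{marg}) give
$$
\lambda_\kappa(r)=\beta^4\,\E\Bigl[D_r\int_r^{r\vee\kappa}m(t)D_t^2\,dt\Bigr].
$$
So the essential spectrum of each such anomalous block is a band
$[0,\max_S\lambda_\kappa]$ of positive width. Every block has spectrum reaching
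down to zero, but exact zero modes occur only in the replicon sector.

We close by comparing with two classical calculations. For $R=0$ and $n=0$,
formula (\ref{Hk}) with $M=\tanh X_0$ reads
$$
1-\beta^2\E(1-M^2)^2+2\beta^2\E\bigl[M^2(1-M^2)\bigr]
=1-\beta^2\E\bigl[1-4M^2+3M^4\bigr].
$$
This is the longitudinal eigenvalue of \cite{AT}. Just below the critical
temperature in zero field, the usual leading-order values are $D\approx1$,
$\mu'\approx2$ and $q_+\approx1-T$. Inserting them in (\ref{weyl}) gives
$c\approx4(1-T)^2/\pi^2$, which has the order $(1-T)^2$ of the small
eigenvalues found in \cite{TAK}, \cite{DK}.

\end{document}
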